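\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pPol}{pPol}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dom}{dom}
\newcommand{\two}{\mathbf{2}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}[1]{\mathcal I(#1)}
\newcommand{\IStr}[1]{\mathcal I_{\Str}(#1)}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\W}{\mathcal W}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{Trichotomy on intervals of partial clones over finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

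\begin{abstract}
For a clone $C$ on a finite set $A$, let $\Int{C}$ be the set of partial clones
with total part $C$, and $\IStr{C}$ the set of strong ones among them. Sch\"olzel
showed that for $|A|=2$ the two sets are both finite or both of continuum
cardinality, and asked what happens on larger sets. We show that for every
$|A|\ge3$ both can be countably infinite, and that for $|A|\ge 4$ the set
$\IStr{C}$ can be finite while $\Int{C}$ has continuum cardinality. For
$|A|\ge5$ we determine the possible pairs of sizes: with all finite sizes counted
as one, each of the six conceivable pairs occurs. We also answer his question on
embeddings: $\IStr{C}$ order-embeds into $\IStr{D}$ for all clones $D\subseteq C$
on $A$ if and only if $|A|\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a finite set with at least two elements, and $\two:=\{0,1\}$.

An $n$-ary \emph{partial function} on $A$, with $n\ge1$, is a map
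$f:\dom f\to A$ where $\dom f\subseteq A^n$. It is \emph{total} if $\dom f=A^n$.
We write $\Par(A)$ and $\Op(A)$ for the sets of all partial and all total
functions. The composition $f(g_1,\dots,g_n)$ is defined at those $x$ for which
all $g_i(x)$ are defined and $(g_1(x),\dots,g_n(x))\in\dom f$. A \emph{partial
clone} is a subset of $\Par(A)$ which contains the projections and is closed under
composition, and a \emph{clone} is a partial clone inside $\Op(A)$. By $\Str(P)$
we denote the set of all restrictions of members of $P$, and $P$ is \emph{strong}
if $P=\Str(P)$.

A partial function $f$ \emph{preserves} a relation $\rho$ if applying $f$
coordinatewise to tuples of $\rho$ gives a tuple of $\rho$ whenever the result is
defined. The partial functions preserving all members of a set $\Gamma$ of
relations form a strong partial clone $\pPol\Gamma$, and
$\Pol\Gamma:=\pPol\Gamma\cap\Op(A)$. The two intervals attached to a clone $C$ are
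\begin{align*}
 \Int{C}&:=\{P\mid P\text{ a partial clone},\ P\cap\Op(A)=C\},\\
 \IStr{C}&:=\{P\in\Int{C}\mid P\text{ strong}\}.
\end{align*}

Their sizes are known for all Boolean clones. As usual, $T_a$, $M$, $S$ and $L$
are the clones of $a$-preserving, monotone, self-dual and affine Boolean
functions. The following theorem is due to Couceiro, Haddad, Sch\"olzel and
Waldhauser \cite{CHSW1} for $\Int{C}$, and to Sch\"olzel \cite{Sch} for
$\IStr{C}$.

\begin{theorem}\label{thm:boolean}
Let $C$ be a clone on $\two$. If $C$ contains $M\cap T_0\cap T_1$ or
$S\cap T_0\cap T_1$, then $\Int{C}$ and $\IStr{C}$ are finite. Otherwise both have
the cardinality $\cont$ of the continuum.
\end{theorem}

On larger sets mainly the maximal clones have been studied. Haddad, Lau and
Rosenberg \cite{HLR} and Haddad and Lau \cite{HL} found finite intervals and
intervals of cardinality $\cont$ among them. After work of Dudakova \cite{Dud} on
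orders that are not lattices, Alekseev \cite{Al1} completed the list of maximal
clones with a finite interval. In \cite{Al2,Al3} he decided for which $k$ there are
only finitely many partial clones between the clone $C$ of polynomials modulo $k$
and $\Str(C)$.

Sch\"olzel asked in \cite{Sch} whether $\IStr{C}$ can be countably infinite when
$|A|\ge3$, and whether $\Int{C}$ and $\IStr{C}$ are always both finite or both of
cardinality $\cont$. To our knowledge these questions have remained open. Call
the pair $(|\IStr{C}|,|\Int{C}|)$ the \emph{type} of $C$, where every finite number
is replaced by the symbol $\fin$. Each entry is $\fin$, $\aleph_0$ or $\cont$
(Lemma~\ref{lem:three}), and the first is at most the second. This leaves six
candidates. Only two of them occur on $\two$; we show that all of them occur in
general.

\begin{theorem}\label{thm:main}
There are clones on $A$ of the types
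\begin{enumerate}[label=(\roman*)]
 \item $(\fin,\fin)$, $(\aleph_0,\aleph_0)$ and $(\cont,\cont)$, if $|A|\ge3$;
 \item $(\fin,\aleph_0)$ and $(\fin,\cont)$, if $|A|\ge4$;
 \item $(\aleph_0,\cont)$, if $|A|\ge5$.
\end{enumerate}
Hence the dichotomy for $\IStr{C}$, and the one for $\Int{C}$, hold exactly when
$|A|=2$. For $|A|\ge5$ the types of clones on $A$ are exactly the six pairs above.
\end{theorem}

The smallest example is easy to name: the monotone functions on the chain $0<1<2$
which preserve $\{1,2\}$ form a clone of type $(\aleph_0,\aleph_0)$.

For certain pairs $D\subseteq C$ of Boolean clones, an order embedding of
$\IStr{C}$ into $\IStr{D}$ is obtained in \cite{Sch}. It is asked there whether
one exists for all such pairs, and whether this is so for $|A|\ge3$.

\begin{theorem}\label{thm:embedding}
\mbox{}
\begin{enumerate}[label=(\roman*)]
 \item For all clones $D\subseteq C$ on $\two$, the ordered set $\IStr{C}$ embeds
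 into $\IStr{D}$.
 \item If $|A|\ge3$, there are clones $D\subseteq C$ on $A$ with
 $|\IStr{D}|<|\IStr{C}|$. If $|A|\ge4$, they can be chosen with $\IStr{D}$ finite
 and $|\IStr{C}|=\cont$.
\end{enumerate}
\end{theorem}

Thus for $|A|\ge4$ the finiteness of $\IStr{C}$ cannot be characterized, as it is
in Theorem~\ref{thm:boolean}, by a list of clones one of which $C$ must contain.

We translate both intervals into questions on homomorphisms between finite ordered
structures. For graphs, such a translation is used in \cite{Sch} and developed in
\cite{CHSW2}. Our upper bounds come from retracting structures onto fences, and
our families of cardinality $\cont$ come from crowns.

\section{Further definitions}\label{sec:definitions}

Let $C$ be a clone on $A$. A \emph{structure} is a non-empty set
$X\subseteq A^n$ for some $n\ge1$. We write $C[X]$ for the set of restrictions to
$X$ of the $n$-ary members of $C$, and regard it as a relation with coordinates
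indexed by $X$. A map from $X$ to a subset of $A^m$ is a \emph{$C$-map} if its $m$
components lie in $C[X]$. Thus a partial function $f$ preserves $C[X]$ if and only
if $f\circ h\in C[X]$ for every $C$-map $h:X\to\dom f$. A \emph{retraction} of $X$
onto $Y\subseteq X$ is a $C$-map $X\to Y$ fixing $Y$ pointwise; in this case $Y$ is
a \emph{retract} of $X$. ``Countable'' includes finite.

\begin{lemma}\label{lem:three}
Each of $\Int{C}$ and $\IStr{C}$ is countable or has cardinality $\cont$.
\end{lemma}

\begin{proof}
The set $\Par(A)$ is countable, and each of the conditions defining the two
intervals involves only finitely many functions. So both are closed subsets of the
Cantor space of all subsets of $\Par(A)$, and the Cantor--Bendixson theorem
applies.
\end{proof}

\subsection{Strong partial clones}

Let $\widehat C:=\pPol\{C[A^m]\mid m\ge1\}$. The next lemma is known from the
theory of weak bases \cite{SS}, and the two after it are forms of the Galois theory
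of Romov \cite{Rom}. We include the short proofs.

\begin{lemma}\label{lem:top}
A strong partial clone $P$ lies in $\IStr{C}$ if and only if
$C\subseteq P\subseteq\widehat C$.
\end{lemma}

\begin{proof}
If $P\in\IStr{C}$, $f\in P$ and $h:A^m\to\dom f$ is a $C$-map, then $f\circ h$ is a
total function in $P$, and so lies in $C$. Conversely, a total $f\in\widehat C$
lies in $C$, as one sees by taking the identity for $h$.
\end{proof}

For $P\in\IStr{C}$ let $\W(P)$ be the set of structures $X$ with
$P\subseteq\pPol C[X]$. It contains every $A^m$.

\begin{lemma}\label{lem:separate}
Let $P,P'\in\IStr{C}$ with $P\not\subseteq P'$. Then there is $f\in P\setminus P'$
whose domain $X$ lies in $\W(P')\setminus\W(P)$, and such that $C[X]$ consists of
the coordinate functions on $X$ only. In particular, $P$ is determined by $\W(P)$.
\end{lemma}

\begin{proof}
Take $f_0\in P\setminus P'$. Its domain $Y$ is non-empty, since $P'$ is strong. Let
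$h_1,\dots,h_N$ be the members of $P'$ with domain $Y$. The restricted projections
are among them, so $h:=(h_1,\dots,h_N)$ is injective. Put $X:=h(Y)$ and
$f:=f_0\circ h^{-1}$. Then $f\in P$, because $f$ is a restriction of a composition
of $f_0$ with projections.

A composition of a member of $P'$ with some of the $h_i$ is again one of the $h_i$,
provided it is defined on all of $Y$. Hence $C[X]$ consists of the coordinate
functions, and $X\in\W(P')$. As $f_0$ is not one of the $h_i$, we have
$f\notin C[X]$. So $f$ does not preserve $C[X]$, which gives $f\notin P'$ and
$X\notin\W(P)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $P\in\IStr{C}$, and let $X$ be a structure. Suppose that for every map
$\varphi:X\to A$ outside $C[X]$ there are $Z\in\W(P)$ and a $C$-map $g:Z\to X$ with
$\varphi\circ g\notin C[Z]$. Then $X\in\W(P)$. In particular, $\W(P)$ is closed
under taking retracts.
\end{lemma}

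\begin{proof}
Let $f\in P$, let $h:X\to\dom f$ be a $C$-map, and put $\varphi:=f\circ h$. For
every $Z\in\W(P)$ and every $C$-map $g:Z\to X$ we have
$\varphi\circ g=f\circ(h\circ g)\in C[Z]$. Hence $\varphi\in C[X]$. For the last
claim take a retraction for $g$.
\end{proof}

\subsection{Domain systems}

A \emph{domain system} of $C$ is a set $\DD$ of relations which contains every
$A^n$ and is closed under intersections of relations of equal arity and under
preimages by $C$-maps $A^m\to A^n$. Let $\Dom(C)$ be the set of domain systems.
They correspond to the partial clones between $C$ and $\Str(C)$, which are the
subject of \cite{Al2,Al3}.

\begin{lemma}\label{lem:product}
$\max\{|\IStr{C}|,|\Dom(C)|\}\le|\Int{C}|\le|\IStr{C}|\cdot|\Dom(C)|$.
\end{lemma}

\begin{proof}
For $\DD\in\Dom(C)$, the restrictions of members of $C$ to members of $\DD$ form a
partial clone in $\Int{C}$ whose set of domains is $\DD$. Together with
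$\IStr{C}\subseteq\Int{C}$ this gives the first inequality.

Let $P\in\Int{C}$, and let $e$ be the first binary projection. For $f,f'\in P$ of
equal arity, $e(f,f')\in P$ is the restriction of $f$ to $\dom f\cap\dom f'$. It
follows that the domains of the members of $P$ form a domain system $\DD$, and that
$P=\{f\in\Str(P)\mid\dom f\in\DD\}$. Since $\Str(P)\in\IStr{C}$, the second
inequality follows.
\end{proof}

A \emph{rule} is a pair $(X,t)$ consisting of a structure $X$ and a point $t\in X$.
A relation $\rho\subseteq A^n$ \emph{obeys} it if every $C$-map $h:X\to A^n$ with
$h(X\setminus\{t\})\subseteq\rho$ satisfies $h(t)\in\rho$.

\begin{lemma}\label{lem:rules}
\mbox{}
\begin{enumerate}[label=(\roman*)]
 \item The relations obeying a given set of rules form a domain system.
 \item A domain system is determined by the rules that all its members obey.
 \item If $g:X\to X'$ is a $C$-map with $g^{-1}(t')=\{t\}$, then every relation
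 obeying $(X,t)$ obeys $(X',t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) hold because $C$-maps compose. For (ii), suppose that
$\sigma\subseteq A^m$ obeys every rule obeyed by all members of $\DD$. Let
$t\in A^m\setminus\sigma$. Then $\sigma$ does not obey $(\sigma\cup\{t\},t)$, so
neither does some $\rho\in\DD$. This gives a $C$-map $h$ on $A^m$ with
$\sigma\subseteq h^{-1}(\rho)$ and $t\notin h^{-1}(\rho)$. Intersecting these
preimages over all $t$ we obtain $\sigma\in\DD$.
\end{proof}

\section{Four clones}\label{sec:clones}

Let $A=\{0,\dots,|A|-1\}$ with $|A|\ge3$. In each of four cases we define six
relations $\theta,\preceq,\sqsubseteq,B,U,R$ on $A$.

The equivalence relation $\theta$ has the block $B:=\{0,1,2\}$, and in case 4 also
the block $\{3,4\}$. All its other blocks are singletons. The relation $\preceq$ is
a quasi-order in which two elements are comparable exactly if they lie in the same
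block. We write $x\equiv y$ for $x\preceq y\preceq x$, and $x\prec y$ for
$x\preceq y\not\preceq x$. The relation $\sqsubseteq$ is a partial order in which
$x$ and $y$ are comparable exactly if $x\equiv y$. The remaining data are as
follows.
\[
\begin{array}{|c|c|l|l|l|l|}
\hline
\text{case}&|A|&\preceq&\sqsubseteq&U&R\\
\hline
1&\ge3&0\prec1\prec2&\text{equality}&A\setminus\{0\}&B\\
2&\ge4&0\prec1\prec2&\text{equality}&\{1,2\}&B\\
3&\ge4&0\prec1\equiv2&1\sqsubset2&A&\{0,1\}\\
4&\ge5&0\prec1\equiv2,\ \ 3\prec4&1\sqsubset2&A\setminus\{3\}&\{0,1\}\\
\hline
\end{array}
\]
In case $i$ we put
\[
 C_i:=\Pol\{\theta,\preceq,\sqsubseteq,B,U,R\}.
\]
In every case $U$ is an up-set for $\preceq$, the set $R$ consists of the
$\sqsubseteq$-least elements of the $\equiv$-classes in $B$, and
$1\in B\cap U\cap R$.

Each structure $X\subseteq A^n$ inherits the six relations coordinatewise. We keep
the same symbols, so that for instance $x\in U$ means $x\in U^n$. A
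\emph{homomorphism} is a map preserving all six relations. The $\theta$-classes of
$X$ are simply called its \emph{classes}.

\begin{lemma}\label{lem:extension}
Every homomorphism $f$ from a structure $X\subseteq A^n$ to $A$ extends to a member
of $C_i$. Hence the $C_i$-maps are exactly the homomorphisms.
\end{lemma}

\begin{proof}
Let $p\in A^n$. Let $\beta(p)$ be the block containing all $f(x)$ with $x\in X$ and
$x\mathrel\theta p$; if there is no such $x$, put $\beta(p):=B$. Let $K(p)$ be the
$\preceq$-least $\equiv$-class containing some $f(x)$ with $x\in X$ and
$p\preceq x$; if there is no such $x$, take the greatest $\equiv$-class of
$\beta(p)$. Then $K(p)\subseteq\beta(p)$, the map $K$ is monotone, and
$f(x)\in K(p)$ for all $x\in X$ with $x\equiv p$. Finally, let $F(p)$ be the
$\sqsubseteq$-greatest $f(x)$ with $x\in X$ and $x\sqsubseteq p$; if there is no
such $x$, take the $\sqsubseteq$-least element of $K(p)$.

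Then $F$ extends $f$, and $F(p)\in K(p)$ for all $p$. So $F$ preserves $\theta$,
$B$ and $\preceq$, and by its definition it preserves $\sqsubseteq$.

Let $p\in U$. Every $x\in X$ with $p\preceq x$ has $f(x)\in U$. The greatest
$\equiv$-class of $\beta(p)$ also lies in $U$; in case 2 this is because $p\in B$.
Hence $F(p)\in U$. If $p\in R$, then $x\sqsubseteq p$ implies $x=p$. So $F(p)$ is
either $f(p)$ or the least element of $K(p)\subseteq B$, and both lie in $R$.
\end{proof}

At most one class of a structure meets $B$, and such a class lies in $B$. On it,
one of $U$ and $R$ holds everywhere. On the other classes $R$ holds nowhere. So
every non-empty subset $Y$ of a class has a \emph{best point}, that is, a point
lying in each of $B,U,R$ that meets $Y$. The constant map from $Y$ onto a best
point is a homomorphism.

\begin{lemma}\label{lem:oneclass}
Every retraction of a class $\Theta$ of $X$ extends to a retraction of $X$ which
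maps $X\setminus\Theta$ onto at most three points outside $\Theta$.
\end{lemma}

\begin{proof}
Choose a best point in each of the other classes. At most one of these points lies
in $B$, and the remaining ones either lie in $U$ or do not. Keep one point of each
of these three kinds, if it occurs, and map each class to the point kept for its
kind. None of the binary relations holds between different classes, so this is a
homomorphism.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Retractions onto fences}

We adapt the standard argument that a shortest fence in an ordered set is a
retract, cf.\ \cite{DR}. Let $Y$ be a non-empty subset of a class, and assume that
$R$ holds at all points of $Y$ or at none. Put $Y_0:=Y\cap U$. Let $Y_{j+1}$ be the
down-set of $(Y,\preceq)$ generated by $Y_j$ if $j$ is even, and the up-set
generated by $Y_j$ if $j$ is odd. The \emph{level} $\lambda(y)$ of $y\in Y$ is the
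least $j$ with $y\in Y_j$, or $\infty$ if there is none. Since $Y_j$ is an up-set
for even $j$ and a down-set for odd $j$, we have:
\begin{equation}\label{eq:levels}
 \text{if $x\preceq y$ and $\lambda(x)\ne\lambda(y)$, then $\lambda(x)$ is odd and
 $\lambda(y)=\lambda(x)\pm1$.}
\end{equation}
In particular, $\equiv$-equivalent points have the same level. Every point of
finite level $d$ is the last point of a fence $x_0\succ x_1\prec x_2\succ\cdots x_d$
with $\lambda(x_j)=j$.

\begin{lemma}\label{lem:fence}
Let $w\preceq z$ be points of $Y$, possibly equal. Put
$d:=\min\{\lambda(w),\lambda(z)\}$ and $O:=\{y\in Y\mid\lambda(y)\ge d\}$. Let
$r:O\to\{w,z\}$ fix $w$ and $z$, preserve $\preceq$ and $\sqsubseteq$, and send
points of level $d$ to points of level $d$. Then $r$ extends to a retraction of $Y$
whose image consists of $w$, $z$ and
\begin{itemize}
 \item a fence $x_0,\dots,x_{d-1}$ with $\lambda(x_j)=j$, if $d<\infty$;
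 \item at most one further point, which lies in $U$, if $d=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d=\infty$, send all points of finite level to one point of $Y\cap U$. Let $d$ be
finite. Choose $x_d\in\{w,z\}$ of level $d$; if both qualify, take $w$ for even $d$
and $z$ for odd $d$. Choose a fence $x_0,\dots,x_d$ as above. If $d>0$, then
$x_{d-1}$ lies below (for even $d$) or above (for odd $d$) each point of level $d$
in $\{w,z\}$. Send the points of level $j<d$ to $x_j$.

In both cases \eqref{eq:levels} shows that the extended map preserves $\preceq$ and
$\sqsubseteq$. It preserves $U$, which is level $0$. The relations $\theta$, $B$ and
$R$ are constant on $Y$.
\end{proof}

\begin{lemma}\label{lem:choice}
With the same notation let $w\prec z$. Let $N^-\ni w$ be a down-set and $N^+\ni z$
an up-set of $Y$, with $N^-\cap N^+=\emptyset$. Assume that $N^-$ has no point of
level $d$ if $\lambda(w)>d$, and that $N^+$ has none if $\lambda(z)>d$. Then there
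is a map $r$ as in Lemma~\ref{lem:fence} which sends $N^-\cap O$ to $w$ and
$N^+\cap O$ to $z$.
\end{lemma}

\begin{proof}
Send all remaining points of $O$ to one point of level $d$ in $\{w,z\}$. Then
$r^{-1}(z)$ is $O\cap N^+$ or $O\setminus N^-$, and so is an up-set of $O$. Thus $r$
preserves $\preceq$ and is constant on $\equiv$-classes. The condition on levels
holds by assumption.
\end{proof}

\begin{definition}
A structure is \emph{thin} if it has at most seven points, or if it has a
\emph{tail}. By this we mean a fence $x_0\succ x_1\prec x_2\succ\cdots x_{d-1}$ of
$d\ge2$ distinct points such that
\begin{enumerate}[label=(\roman*)]
 \item at most six points lie outside the tail;
 \item for $j<d-1$, the point $x_j$ is $\preceq$-comparable only with itself and its
 neighbours in the tail;
 \item $x_0$ is the only point of the tail in $U$, and $R$ is constant on the tail.
\end{enumerate}
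A rule $(X,t)$ is \emph{thin} if $|X|\le7$ or $X$ has a tail not containing $t$.
\end{definition}

Call a homomorphism \emph{full} if, for each of the six relations, every related
tuple of the target is the image of a related tuple.

\begin{lemma}\label{lem:sequences}
Up to isomorphism, the thin structures can be arranged into finitely many finite or
infinite sequences, such that each member has a full homomorphism $g$ onto every
earlier member of its sequence. The same holds for thin rules, with the additional
property $g^{-1}(t')=\{t\}$ for the distinguished points.
\end{lemma}

\begin{proof}
There are finitely many isomorphism types with at most seven points; each of them
forms a sequence by itself. In every other thin structure $X$ fix a tail. Call
$X\setminus\{x_0,\dots,x_{d-2}\}$ the \emph{head}, with $x_{d-1}$ marked, and with
$t$ marked in the case of a rule. The head has at most seven points, and together
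with $d$ it determines $X$ up to isomorphism.

Put two structures into the same sequence if their heads are isomorphic and their
tail lengths have the same parity, and order them by tail length. For lengths
$d\ge d'$, map the head isomorphically and send $x_j$ to
$x'_{\max\{0,\,j-d+d'\}}$. This map has the required properties.
\end{proof}

\subsection{The strong intervals}

The next lemma is the central step. In Case 2a of its proof, a class of $A^2$
outside $B$ is mapped onto an edge of $X$, however far that edge lies from $U$ or
$R$. This is what makes $\IStr{C_2}$ and $\IStr{C_3}$ finite.

\begin{lemma}\label{lem:detect}
Let $X$ be a structure, and let $\varphi:X\to A$ be a map which is not a
homomorphism. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
 \item There is a homomorphism $g:A^2\to X$ such that $\varphi\circ g$ is not a
 homomorphism.
 \item There is a thin retract of $X$ on which $\varphi$ is not a homomorphism. For
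 $C_2$ and $C_3$ it can be chosen with at most five points.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a class $\Theta$ on which $\varphi$ is not a homomorphism. To obtain (b)
we construct a retraction of $\Theta$ and extend it by Lemma~\ref{lem:oneclass}.

\emph{Case 1: $\varphi$ preserves $\preceq$ and $\sqsubseteq$ on $\Theta$.}
Suppose that $\varphi(\Theta)$ meets more than one block. Split $\Theta$ into the
preimage of one of these blocks and the rest. No point of one part is comparable
with a point of the other. So collapsing each part onto a best point is a
retraction, and $\varphi$ violates $\theta$ on its two-element image.

Otherwise $\varphi$ violates a unary relation on $\Theta$, and we claim that it does
so at a best point. If it violates $B$, it does so at every point of $\Theta$. If
not, then only one of $U$ and $R$ can be violated: for $\Theta$ in $B$, one of the
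two contains $B$, and for the other classes $R$ holds nowhere. Every point of
$\Theta$ in the violated relation is then a best point. Collapse $\Theta$ onto a
best point at which the violation occurs.

\emph{Case 2: otherwise.} If $\varphi$ violates $\sqsubseteq$ on $\Theta$, choose a
pair $w\sqsubseteq z$ at which it does. If not, choose a pair $w\preceq z$ at which
it violates $\preceq$.

\emph{Case 2a: the clone is not $C_1$, and $\Theta$ contains a point
$c\in B\cap U\cap R$.} Let $\Xi$ be the class of $(0,3)$ in $A^2$. Put $g:=c$
outside $\Xi$. For $(a,b)\in\Xi$ and $a=0,1,2$ let $g(a,b)$ be
\[
 w,w,z\quad\text{if $\sqsubseteq$ is violated,}\qquad\qquad
 w,z,z\quad\text{otherwise.}
\]
The first alternative arises only for $C_3$ and $C_4$, where $1\equiv2$. In both
alternatives $g$ preserves $\theta$, $\preceq$ and $\sqsubseteq$. No point of $\Xi$
lies in $B$ or $R$. For $C_2$ none lies in $U$ either, and for $C_3$ and $C_4$ we
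have $w,z\in B\subseteq U$. So $g$ is a homomorphism. The map $\varphi\circ g$
violates $(1,3)\sqsubseteq(2,3)$ or $(0,3)\preceq(1,3)$, which gives (a).

\emph{Case 2b: the rest of Case 2.} Now $R$ is constant on $\Theta$. Indeed, $R=B$
for $C_1$ and $C_2$, while for $C_3$ and $C_4$ any point of $\Theta$ in $R$ would
put us in Case 2a. We apply Lemma~\ref{lem:fence} with $Y=\Theta$.

If $w\prec z$, let $N^-$ be the down-set generated by $w$, and $N^+$ the up-set
generated by $z$. If $\lambda(w)>d$, then by \eqref{eq:levels} the level of $w$ is
odd and all points of $N^-$ have this level. The dual statement holds for $z$. So
Lemma~\ref{lem:choice} provides $r$.

If $w\equiv z$, the two points have the same level, and every map into $\{w,z\}$
preserves $\preceq$. Let $r^{-1}(z)$ be $\{y\in O\mid z\sqsubseteq y\}$ if
$\sqsubseteq$ is violated, and $\{y\in O\mid\varphi(y)\equiv\varphi(z)\}$ otherwise.
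In both cases $r$ fixes $w$ and $z$ and preserves $\sqsubseteq$.

The resulting retract of $X$ contains $w$ and $z$, and it is thin by
\eqref{eq:levels}. For $C_3$ all points of $\Theta$ lie in $U$. For $C_2$ none does,
since we are not in Case 2a. So for these two clones $\Theta$ is retracted onto
$\{w,z\}$, and the retract of $X$ has at most five points.
\end{proof}

\begin{theorem}\label{thm:upperstrong}
The intervals $\IStr{C_2}$ and $\IStr{C_3}$ are finite, and $\IStr{C_1}$ and
$\IStr{C_4}$ are countable.
\end{theorem}

\begin{proof}
Let $P\in\IStr{C_i}$. By Lemma~\ref{lem:extension}, $\W(P)$ is closed under
isomorphism. Since $A^2\in\W(P)$, Lemmas~\ref{lem:cover} and~\ref{lem:detect} show
that a structure lies in $\W(P)$ if and only if all its thin retracts do. For
$i=2,3$ the retracts with at most five points suffice, so there are finitely many
possibilities for $\W(P)$.

In general, Lemma~\ref{lem:cover} shows that $\W(P)$ is closed under images by full
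homomorphisms. So it meets each of the finitely many sequences of
Lemma~\ref{lem:sequences} in an initial segment, which leaves countably many
possibilities. By Lemma~\ref{lem:separate}, $\W(P)$ determines $P$.
\end{proof}

\subsection{The domain systems}

\begin{theorem}\label{thm:upperdom}
The sets $\Dom(C_1)$ and $\Dom(C_2)$ are countable.
\end{theorem}

\begin{proof}
Here $\preceq$ is a partial order, $\sqsubseteq$ is equality, and $R=B$. Let
$(X,t)$ be a rule, $\Theta$ the class of $t$, and $Y:=\Theta\setminus\{t\}$. Let
$N^-$ and $N^+$ be the sets of points of $Y$ below and above $t$, respectively.
If $Y\ne\emptyset$, we retract $Y$ as follows, with levels computed in $Y$.
\begin{itemize}
 \item If $N^-$ and $N^+$ are both empty, collapse $Y$ onto a best point.
 \item If exactly one of them is non-empty, let $w=z$ be a point of least level in
 it, and apply Lemma~\ref{lem:fence} with constant $r$.
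 \item If both are non-empty, choose $w\in N^-$ and $z\in N^+$, each of least level
 in its set. Then $w\prec z$, and Lemmas~\ref{lem:choice} and~\ref{lem:fence}
 apply.
\end{itemize}
In the last two cases $N^-\cup N^+\subseteq O$. So the retraction always maps $N^-$
into $N^-$ and $N^+$ into $N^+$, and it extends to $\Theta$ by $t\mapsto t$. With
Lemma~\ref{lem:oneclass} we obtain a retraction of $X$ onto some $X'$ which sends no
other point to $t$. The points $x_0,\dots,x_{d-1}$ lie outside $O$, and so are not
comparable with $t$. Hence the rule $(X',t)$ is thin.

By Lemma~\ref{lem:rules}(iii), applied to the retraction and to the inclusion,
$(X,t)$ and $(X',t)$ are obeyed by the same relations. So a domain system is
determined by the thin rules that all its members obey. Again by
Lemma~\ref{lem:rules}(iii), these form an initial segment of each of the finitely
many sequences of Lemma~\ref{lem:sequences}.
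\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Fences}

Let $(a,a^-,b,b^+):=(1,0,1,2)$ for $C_1$ and $C_2$, and
$(a,a^-,b,b^+):=(4,3,0,1)$ for $C_4$. For even $d\ge2$ put
$x_0:=(a,b,a,b,\dots)\in A^d$. Obtain $x_j$ from $x_{j-1}$ by replacing the $j$-th
entry with $a^-$ if $j$ is odd, and with $b^+$ if $j$ is even. Then
$Z_d:=\{x_0,\dots,x_d\}$ is a fence $x_0\succ x_1\prec\cdots\prec x_d$ with no
further comparabilities, and $x_0$ is its only point in $U$.

\begin{lemma}\label{lem:infinitestrong}
The intervals $\IStr{C_1}$ and $\IStr{C_4}$ are infinite.
\end{lemma}

\begin{proof}
Let $C$ be one of the two clones. Define $f_d:Z_d\to A$ by $f_d(x_d):=0$ and
$f_d(x_j):=1$ for $j<d$. This map is not monotone, so it does not preserve
$C[Z_d]$.

A homomorphism $Z_c\to Z_d$ with $c<d$ sends $x_0$ to $x_0$, and therefore misses
$x_d$. Every point of $A^m$ lies below a point of $U$, so a homomorphism
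$A^m\to Z_d$ has its image in $\{x_0,x_1\}$. In both cases the composition with
$f_d$ is the constant $1$, which is a homomorphism. Hence
$P_c:=\widehat C\cap\pPol C[Z_c]$ contains $f_d$ for all $d>c$, but not $f_c$. The
$P_c$ are thus distinct, and they lie in $\IStr{C}$ by Lemma~\ref{lem:top}.
\end{proof}

\begin{lemma}\label{lem:infinitedom}
The set $\Dom(C_2)$ is infinite.
\end{lemma}

\begin{proof}
For even $d\ge2$ consider the following points of $A^{d+1}$:
\[
 y_j:=(x_j,1)\quad(j<d),\qquad y_d:=(x_d,2),\qquad t_d:=(x_d,1).
\]
Then $\rho_d:=\{y_0,\dots,y_d\}$ is a fence whose only point in $U$ is $y_0$, and
$y_{d-1}\prec t_d\prec y_d$. Let $\DD_d$ be the domain system of all relations
obeying $(\rho_d\cup\{t_d\},t_d)$. Clearly $\rho_d\notin\DD_d$.

Let $e>d$, and let $h:\rho_d\cup\{t_d\}\to A^{e+1}$ be a homomorphism with
$h(\rho_d)\subseteq\rho_e$. Then $h(\rho_d)$ lies among the first $d+1$ points of
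$\rho_e$. Two consecutive points among these differ by one step in one coordinate,
so no point of $A^{e+1}$ lies strictly between them. Hence $h(t_d)$ equals
$h(y_{d-1})$ or $h(y_d)$. This shows $\rho_e\in\DD_d$, and so the $\DD_d$ are
distinct.
\end{proof}

\subsection{Crowns}

Coverings of cycles of prime length are a familiar source of incomparable graphs,
and we use them for ordered sets. For a prime $p$ let $Q_p$ be the ordered set with
elements $u,z,v$ and $c_j$ for $j\in\mathbb Z_{4p}$, whose order is generated by
\[
 v<z<u,\qquad c_j<c_{j\pm1}\ \ (j\text{ even}),\qquad
 c_j<u\ \ (j\equiv0),\qquad v<c_j\ \ (j\equiv1).
\]
Congruences between indices are modulo $4$. The elements $c_j$ with $j\equiv2$ or
$j\equiv3$ are called \emph{red}.

\begin{lemma}\label{lem:crown}
Let $h:Q_p\to Q_q$ be a monotone map which sends $z$ to $z$ and red elements to red
elements. Then $p=q$.
\end{lemma}

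\begin{proof}
We have $h(u)\in\{z,u\}$. Let $j\equiv0$. Then $h(c_j)\le u$, and $h(c_j)$ lies below
the red element $h(c_{j-1})$. None of $u,z,v$ lies below a red element, so
$h(c_j)=c_l$ with $l\equiv0$. The only red element above $c_l$ is $c_{l-1}$, so
$h(c_{j-1})=c_{l-1}$. Dually, for $j\equiv1$ we get $h(c_j)=c_l$ with $l\equiv1$, and
$h(c_{j+1})=c_{l+1}$.

Thus $h$ maps crown to crown and preserves the indices modulo $4$. As it also
preserves comparability, $h(c_j)=c_l$ implies $h(c_{j+1})=c_{l+1}$. Going once
around the crown shows that $4q$ divides $4p$.
\end{proof}

Now take the relations $\preceq$, $\sqsubseteq$, $R$ of cases 3 and 4, which agree
on $B$. To each $y\in Q_p$ we assign a tuple $\hat y\in B^{Q_p}$ whose non-zero
entries are those at the coordinates $y'\le y$. These entries are all $1$ if $y$ is
red, and all $2$ otherwise, with one exception: $\hat z$ has the entry $1$ at $v$
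and the entry $2$ at $z$. Let $t_p$ be $\hat z$ with both non-zero entries set to
$2$, and put
\[
 X_p:=\{\hat y\mid y\in Q_p\}\cup\{t_p\}.
\]
Then $\hat y\preceq\hat y'$ if and only if $y\le y'$, and $\hat y\in R$ if and only
if $y$ is red. Moreover $t_p\notin R$, and $\hat z\sqsubset t_p$ is the only pair of
distinct $\sqsubseteq$-related points of $X_p$.

\begin{lemma}\label{lem:continuumdom}
The sets $\Dom(C_3)$ and $\Dom(C_4)$ have cardinality $\cont$.
\end{lemma}

\begin{proof}
Let $\rho_q\subseteq B^{Q_q}$ consist of $\hat z$ and of all points $x$ with
$\hat y\sqsubseteq x$ for some $y\in Q_q\setminus\{z\}$. Each $x\in\rho_q$ is
$\equiv$-equivalent to $\hat y$ for a unique $y=:\pi(x)$. The map $\pi$ is monotone.
It sends points in $R$ to red elements, since points in $R$ are
$\sqsubseteq$-minimal.

We claim that $\rho_q$ obeys $(X_p,t_p)$ if and only if $p\ne q$. For $p=q$ the
inclusion map shows that it does not. Conversely, let $h$ be a homomorphism with
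$h(X_p\setminus\{t_p\})\subseteq\rho_q$ and $h(t_p)\notin\rho_q$. Since
$h(\hat z)\sqsubseteq h(t_p)$, the definition of $\rho_q$ forces $h(\hat z)=\hat z$.
Lemma~\ref{lem:crown}, applied to $y\mapsto\pi(h(\hat y))$, gives $p=q$.

For a set $\Pi$ of primes, the relations obeying $(X_p,t_p)$ for all $p\in\Pi$ form
a domain system, which contains $\rho_q$ exactly if $q\notin\Pi$.
\end{proof}

The same structures give a large strong interval once the relations are restricted
to $B$. For any $|A|\ge3$ let
\[
 C_5:=\Pol\Gamma_5,\qquad
 \Gamma_5:=\{{\preceq}\cap B^2,\ {\sqsubseteq}\cap B^2,\ R\},
\]
where $0\prec1\equiv2$, $1\sqsubset2$ and $R=\{0,1\}$. For $|A|\ge4$ we have
$C_3\subseteq C_5$.

\begin{lemma}\label{lem:continuumstrong}
The interval $\IStr{C_5}$ has cardinality $\cont$.
\end{lemma}

\begin{proof}
Let $\sigma_p$ be the set of all maps $X_p\to A$ preserving $\Gamma_5$. Regarded as
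a relation, it is preserved by $C_5$. Define $f_p:X_p\to A$ by $f_p(\hat z):=2$ and
$f_p(x):=1$ otherwise. The coordinate functions of $X_p$ lie in $\sigma_p$, and
$f_p$ does not. So $f_p\notin\pPol\sigma_p$.

Let $h$ be a $\Gamma_5$-preserving map from $X_q$ or $A^m$ to $X_p$. Then
$f_p\circ h$ preserves ${\preceq}\cap B^2$ and $R$. It violates
${\sqsubseteq}\cap B^2$ only if some pair $x\sqsubset y$ in $B$ is mapped to
$(\hat z,t_p)$. For $X_q$ this pair must be $(\hat z,t_q)$; identifying $t_p$ with
$\hat z$, we then get $p=q$ from Lemma~\ref{lem:crown}. For $A^m$ it is impossible,
because every $x\in B^m$ is $\equiv$-equivalent to a point in $R$, whereas no point
of $X_p$ in $R$ is equivalent to $\hat z$.

Hence for a set $\Pi$ of primes,
$\widehat{C_5}\cap\pPol\{\sigma_q\mid q\in\Pi\}$ contains $f_p$ exactly if
$p\notin\Pi$. By Lemma~\ref{lem:top} all these partial clones lie in $\IStr{C_5}$.
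\end{proof}

\section{Embeddings of intervals}\label{sec:embeddings}

\subsection{The Boolean case}

We use Post's classification, see \cite{Lau}. Let $\Lambda$ be the clone generated
by $\wedge$ and the constants, $\Omega_1$ the clone generated by all unary
functions, and $C_{01}$ the clone generated by the constants. Write $\zero$ and
$\one$ for the constant tuples, and let $\nu_j:=\two^j\setminus\{\one\}$ for
$j\ge1$. Up to exchanging $0$ and $1$, every Boolean clone $C$ is of one of the
following kinds.
\begin{enumerate}[label=(\Alph*)]
 \item $C$ is the intersection of a clone $C^*\in\{L,\Omega_1,\Lambda,C_{01}\}$ with
 some, possibly none, of $T_0,T_1,S$. Here $S$ occurs only if $C^*$ is $L$ or
 $\Omega_1$.
 \item $C$ is $S$, $S\cap T_0\cap T_1$ or $S\cap M$.
 \item $C=\Pol\Gamma$ for some $\Gamma\subseteq\{\{1\},\le,\nu_1,\nu_2,\dots\}$. In
 this case $C$ contains $x_1\wedge(x_2\vee x_3)$.
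\end{enumerate}

\begin{lemma}\label{lem:image}
Let $C$ be a Boolean clone, and let $g:\two^m\to\two^n$ be a $C$-map with image $Y$.
Then every $f\in\widehat C$ with domain $Y$ extends to some $F\in C$.
\end{lemma}

\begin{proof}
We know that $f\circ g'\in C$ for every $C$-map $g'$ from a power of $\two$ into
$Y$. In particular $\varphi:=f\circ g\in C$.

\emph{Kind} (A). We first find $F\in C^*$ with $\varphi=F\circ g$. This is clear if
$\varphi$ is constant, so assume it is not. For $C^*=L$, the affine function
$\varphi$ is constant on the fibres of the affine map $g$, and linear algebra gives
$F$. For $\Omega_1$ and $C_{01}$, the function $\varphi$ depends on one variable.
Some component $g_i$ must depend on the same variable, so $\varphi$ is $g_i$ or, for
$\Omega_1$ only, its negation.

For $\Lambda$, we have $\varphi^{-1}(1)=\{x\mid x\ge p\}$ for some $p$. Let $F$ be
the indicator function of $\{y\mid y\ge g(p)\}$. If $x\ge p$, then $g(x)\ge g(p)$.
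Conversely, if $g(x)\ge g(p)$, then $g(x\wedge p)=g(p)$. So $\varphi(x\wedge p)=1$,
and $x\ge p$.

It remains to see that $F\in C$. If $C\subseteq T_a$, then $g$ maps $(a,\dots,a)$ to
$(a,\dots,a)$, and so $F\in T_a$. If $C\subseteq S$, then the affine function $F$
takes different values at the complementary tuples $g(\zero)$ and $g(\one)$, and so
$F\in S$.

\emph{Kind} (B). The set $Y$ is closed under complements, and $f$ is self-dual on
it. If $C\subseteq T_0$, then $\zero\in Y$ and $f(\zero)=0$. For the first two
clones, any self-dual extension of $f$ will therefore do.

Let $C=S\cap M$, and let $y\le y'$ in $Y$. Define the $i$-th component of
$g':\two^3\to\two^n$ as $x_1$, the majority function, or $x_3$, according as
$(y_i,y_i')$ is $(0,0)$, $(0,1)$ or $(1,1)$. The values of $g'$ are $\zero$, $y$,
$y'$ and their complements, so they lie in $Y$. Since $g'(0,0,1)=y$ and
$g'(0,1,1)=y'$, we get $f(y)\le f(y')$. Being monotone and self-dual, $f$ has the
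property that $f^{-1}(1)$ is an intersecting family of subsets of $\{1,\dots,n\}$.
Let $F$ be the indicator function of a maximal intersecting family containing it.
Then $F\in S\cap M$, and $F$ extends $f$.

\emph{Kind} (C). We show that $f$ preserves $\Gamma$. For $\{1\}$ and
$\nu_1=\{0\}$ this follows from $\varphi\in C$.

Let $\nu_j\in\Gamma$ with $j\ge2$, so that $g(\zero)=\zero$. Let
$y^1,\dots,y^j\in Y$ have meet $\zero$, and let $p^i\in\two^j$ have its only zero at
position $i$. Define $g':\two^j\to Y$ by $g'(p^i):=y^i$, $g'(\one):=g(\one)$, and
$g':=\zero$ elsewhere. Each component of $g'$ is bounded above by a projection, and
so preserves every $\nu_l$. It also preserves $\{1\}$ and $\le$ if they belong to
$\Gamma$. Thus $f\circ g'\in C$. As the $p^i$ have meet $\zero$, the values $f(y^i)$
are not all $1$.

Let ${\le}\in\Gamma$, and let $y\le y'$ in $Y$. Define the $i$-th component of
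$g':\two^3\to\two^n$ as
\[
 0,\qquad x_1\wedge x_3,\qquad x_1\wedge(x_2\vee x_3),\qquad x_1,\qquad 1,
\]
according as $(g_i(\zero),y_i,y'_i,g_i(\one))$ is $0000$, $0001$, $0011$, $0111$ or
$1111$. A constant is used only if $g_i$ is that constant, so $g'$ is a $C$-map. Its
values are $g(\zero),y,y',g(\one)$, with $g'(1,0,0)=y$ and $g'(1,1,0)=y'$. Hence
$f(y)\le f(y')$.

Now let $F$ be the indicator function of $f^{-1}(1)$ if ${\le}\notin\Gamma$, and of
the up-set generated by $f^{-1}(1)$ if ${\le}\in\Gamma$. Then $F$ extends $f$ and
preserves $\Gamma$.
\end{proof}

As in \cite{Sch}, the embedding is obtained by intersecting with a fixed set of
partial functions. Lemma~\ref{lem:image} shows that $\widehat D$ always works.

\begin{theorem}\label{thm:embedboolean}
Let $D\subseteq C$ be Boolean clones. Then $P\mapsto P\cap\widehat D$ is an order
embedding of $\IStr{C}$ into $\IStr{D}$.
\end{theorem}

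\begin{proof}
The map is monotone, and its values lie in $\IStr{D}$ by Lemma~\ref{lem:top}. Let
$P\not\subseteq P'$, and take $f\in P\setminus P'$ with domain $X$ as in
Lemma~\ref{lem:separate}. It suffices to show that $f\in\widehat D$.

Let $g:\two^m\to X$ be a $D$-map. It is also a $C$-map. By Lemma~\ref{lem:image},
$f$ agrees on the image of $g$ with some $F\in C$. The restriction of $F$ to $X$ is
a coordinate function. So $f\circ g$ is a component of $g$, and lies in $D$.
\end{proof}

\subsection{Larger sets}

\begin{theorem}\label{thm:noembedding}
For $|A|\ge4$ we have $C_3\subseteq C_5$, with $\IStr{C_3}$ finite and
$|\IStr{C_5}|=\cont$. For $|A|=3$ there are clones $D\subseteq C$ with
$|\IStr{D}|=1<|\IStr{C}|$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:upperstrong} and
Lemma~\ref{lem:continuumstrong}. Now let $A=\{0,1,2\}$ with $0\prec1\equiv2$ and
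$1\sqsubset2$. Put $D:=\Pol\{\preceq,\sqsubseteq\}$ and $C:=\Pol\{\sqsubseteq\}$.

Let $f\in\widehat D$. For $w\preceq z$ in $\dom f$, the map sending $0,1,2$ to
$w,z,z$ is a $D$-map. For $w\sqsubseteq z$, so is the map sending $0,1,2$ to
$w,w,z$. Hence $f$ preserves both relations, and the construction in the proof of
Lemma~\ref{lem:extension} extends it to a member of $D$. Thus
$\widehat D=\Str(D)$, and $|\IStr{D}|=1$.

The partial function given by $(1,2)\mapsto0$ and $(2,1)\mapsto1$ preserves
$\sqsubseteq$. It has no extension in $C$, since $(1,1)$ lies $\sqsubseteq$-below
both points. So $\Str(C)$ and $\pPol\{\sqsubseteq\}$ are different members of
$\IStr{C}$.
\end{proof}

\section{Conclusion}

The clone $\Op(A)$ has $\IStr{\Op(A)}=\{\Par(A)\}$. It has three domain systems,
because every relation is a preimage of any given relation that is neither empty
nor a full power of $A$. For the other clones we combine
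Theorems~\ref{thm:upperstrong} and~\ref{thm:upperdom} with
Lemmas~\ref{lem:infinitestrong}, \ref{lem:infinitedom}, \ref{lem:continuumdom}
and~\ref{lem:continuumstrong}. Lemma~\ref{lem:product} then gives the last column
of the following table.
\[
\begin{array}{|c|c|c|c|c|}
\hline
C&|A|&|\IStr{C}|&|\Dom(C)|&|\Int{C}|\\
\hline
\Op(A)&\ge2&\fin&\fin&\fin\\
C_1&\ge3&\aleph_0&\le\aleph_0&\aleph_0\\
C_2&\ge4&\fin&\aleph_0&\aleph_0\\
C_3&\ge4&\fin&\cont&\cont\\
C_4&\ge5&\aleph_0&\cont&\cont\\
C_5&\ge3&\cont&\le\cont&\cont\\
\hline
\end{array}
\]
Together with Lemma~\ref{lem:three} and Theorem~\ref{thm:boolean}, this proves
Theorem~\ref{thm:main}. Theorem~\ref{thm:embedding} follows from
Theorems~\ref{thm:embedboolean} and~\ref{thm:noembedding}.

\subsection{Open questions}

The possible sizes of each single interval are now known for every finite $A$. For
the pairs, four cases remain undecided: the types $(\fin,\aleph_0)$, $(\fin,\cont)$
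and $(\aleph_0,\cont)$ on three elements, and the type $(\aleph_0,\cont)$ on four
elements. Do they occur?

We have not given a criterion for the type of an arbitrary clone when $|A|\ge3$. Is
it decidable, for a finite set $\Gamma$ of relations, whether $\IStr{\Pol\Gamma}$ is
finite? Does every clone with a finite strong interval contain a near-unanimity
function, as it does on $\two$?

\end{document}
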